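\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\Implies}[2]{``(\ref{#1}) $\Rightarrow$ (\ref{#2})''}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of small-gain criteria]{An elementary proof of the small-gain criteria for positive linear discrete-time systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
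	A theorem of Gl\"uck and Mironchenko describes, by means of small-gain conditions, when a positive operator on an ordered Banach space with normal and generating cone is exponentially stable. We give a short proof of the full theorem. The main step tests the rank-one small-gain condition on a finite weighted sum of iterates, which yields exponential decay directly and with an explicit rate.

	The proof needs no spectral theory of positive operators, no approximate eigenvectors, and no decomposition or duality theorem for cones.
\end{abstract}

\maketitle

\section{Introduction}

The powers of a non-negative matrix $T$ tend to zero exactly when no vector $0 \ne x \ge 0$ satisfies $Tx \ge x$. In infinite dimensions this \emph{small-gain condition} is too weak, as the right shift on $\ell_p$ shows. Gl\"uck and Mironchenko \cite[Theorem~3.3]{GM21} proved that it characterises stability again once it is required to hold uniformly, or to survive small positive perturbations. Even perturbations of rank one suffice. Their theorem has been applied to the stability of infinite networks \cite{MKG21}.

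The proof in \cite{GM21} draws on three results about ordered Banach spaces. The first is that a positive operator has its spectral radius in its spectrum if the cone is normal and generating; see \cite{Bon58} and \cite[Appendix, 2.2]{SW99}. The resulting blow-up of the resolvent is used to construct a positive approximate eigenvector. The second is the Krein--\v{S}mulian theorem on norm-controlled decompositions into positive vectors. The third is Krein's theorem that the dual of a normal cone is generating. The last two convert the approximate eigenvector into a destabilising perturbation. The later continuous-time version \cite[Theorem~3.1]{GM25} also goes through approximate eigenvectors.

The spectral part of this route can be approached by real-variable methods. Bonsall's argument, in the form given by Thieme \cite[Section~3.3]{Thi13}, obtains the blow-up by expanding in powers of the resolvent and reaching a contradiction. M\"uller and Peperko \cite[Theorems~3.6 and~4.1]{MP17} build positive approximate eigenvectors from finitely many weighted iterates, using a case distinction and a separate lemma to select the weights.

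\subsection*{Contribution}

We prove the theorem of Gl\"uck and Mironchenko under its original hypotheses, without the three results above and without constructing an approximate eigenvector. The point is that small-gain conditions only ask for a \emph{lower} bound on $Tx$. For $y \ge 0$ and $a \in (0,1)$,
\begin{align*}
	x = \sum_{k=0}^n a^{-k}T^k y \qquad \text{satisfies} \qquad Tx \ge a(x-y).
\end{align*}
The truncation error $a^{-n}T^{n+1}y$ may be large, but it is positive and can be dropped. The rank-one condition turns this inequality into a bound on $\norm{x}$ that is independent of $n$, and exponential decay follows. The other implications take a few lines each, once they are arranged in an order that avoids decomposing vectors.

Several ingredients come from earlier work. The form of the rank-one perturbation is that of \cite{GM21}, and the implication \Implies{it:uniform}{it:mbi} below is known even for nonlinear maps \cite[Proposition~7.1]{MKG21}. Weighted sums of iterates are a classical device, and the closest uses known to us are those in \cite{MP17,Thi13}. In particular, Bonsall's argument also ends by using normality to bound a single term of such a sum. What this note adds is the direct estimate of the finite sum from the small-gain condition.

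\subsection*{Notation}

Throughout, $X \ne \{0\}$ is a real Banach space (for $X = \{0\}$ there is nothing to prove). We write $X'$ for its dual, $\calL(X)$ for its bounded linear operators, $\id$ for the identity, and $\Z_+ = \{0,1,2,\dots\}$. For $S \subseteq X$ we put $\dist(x,S) := \inf_{z \in S}\norm{x-z}$. The spectral radius $r(T)$ of $T \in \calL(X)$ is that of its complexification.

\section{Background: cones and basic tools}

\subsection*{Cones and positivity}

An \emph{ordered Banach space} $(X,X^+)$ consists of $X$ and a closed convex cone $X^+$ with $X^+ \cap (-X^+) = \{0\}$. The relation $x \le y$ means $y - x \in X^+$. The cone is \emph{generating} if $X = X^+ - X^+$, and \emph{normal} if, for some $C > 0$,
\begin{align}
	\label{eq:normal}
	0 \le x \le y \quad \Longrightarrow \quad \norm{x} \le C\norm{y}.
\end{align}
The letter $C$ is reserved for such a constant. An operator in $\calL(X)$ is \emph{positive} if it maps $X^+$ into itself, and a functional in $X'$ is \emph{positive} if it is non-negative on $X^+$.

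\subsection*{Tools from functional analysis}

We use only the following textbook facts \cite{Rud91}, none of which involves an order.
\begin{enumerate}[(a)]
	\item \emph{Hahn--Banach separation:} If $B,K \subseteq X$ are non-empty, convex and disjoint, and $B$ is open, then some $f \in X'$ of norm $1$ satisfies $\sup_B f \le \inf_K f$.
	\item \emph{Uniform boundedness:} A pointwise bounded subset of $\calL(X)$ is bounded in operator norm.
	\item \emph{Bounded inverse:} A bijective operator in $\calL(X)$ has its inverse in $\calL(X)$.
	\item \emph{Spectral radius formula:} $r(T) = \lim_{n \to \infty} \norm{T^n}^{1/n}$ for all $T \in \calL(X)$.
\end{enumerate}

\section{Small-gain criteria for positive systems}

An operator $T \in \calL(X)$ defines the system
\begin{align}
	\label{eq:system}
	x(k+1) = Tx(k), \qquad k \in \Z_+.
\end{align}

\begin{definition}
	We call \eqref{eq:system} \emph{uniformly exponentially stable} if $\sup_{n \in \Z_+} a^{-n}\norm{T^n} < \infty$ for some $a \in (0,1)$.
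\end{definition}

By the spectral radius formula, this says the same as $r(T) < 1$. The formula has no other role in the proof.

\begin{theorem}[Gl\"uck and Mironchenko]
	\label{thm:main}
	Suppose that the cone of the ordered Banach space $(X,X^+)$ is normal and generating. For a positive operator $T \in \calL(X)$, the six conditions below are equivalent.
	\begin{enumerate}[\upshape (i)]
		\item\label{it:stable}
		\emph{Uniform exponential stability:} $r(T) < 1$.

		\item\label{it:resolvent}
		\emph{Positivity of the resolvent at $1$:} $\id - T$ is a bijection of $X$ with positive inverse.

		\item\label{it:mbi}
		\emph{Monotone bounded invertibility property:} For some $c \ge 0$, all $x,y \in X^+$ with $(\id - T)x \le y$ satisfy $\norm{x} \le c\norm{y}$.

		\item\label{it:uniform}
		\emph{Uniform small-gain condition:} For some $\eta > 0$, all $x \in X^+$ satisfy
		\begin{align*}
			\dist\big((T-\id)x, X^+\big) \ge \eta\norm{x}.
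		\end{align*}

		\item\label{it:robust}
		\emph{Robust small-gain condition:} For some $\varepsilon > 0$, the inequality $(T+P)x \ge x$ has no solution $x \in X^+ \setminus \{0\}$ whenever $P \in \calL(X)$ is positive and $\norm{P} \le \varepsilon$.

		\item\label{it:rank-one}
		\emph{Rank-$1$ robust small-gain condition:} For some $\varepsilon > 0$, the inequality $(T+P)x \ge x$ has no solution $x \in X^+ \setminus \{0\}$ whenever $P \in \calL(X)$ is positive, has rank $1$, and $\norm{P} \le \varepsilon$.
	\end{enumerate}
\end{theorem}

To make use of~\eqref{it:rank-one} one needs positive functionals. They are supplied by the following standard fact. A variant is derived from cone duality in \cite[Lemma~3.6]{GM21}, but one separation is enough.

\begin{lemma}
	\label{lem:functional}
	Assume~\eqref{eq:normal} and let $0 \ne x \in X^+$. Then some positive $x' \in X'$ satisfies $\langle x',x\rangle = 1$ and $\norm{x'} \le C/\norm{x}$.
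\end{lemma}

\begin{proof}
	By~\eqref{eq:normal}, the convex set $x + X^+$ misses the open ball of radius $\norm{x}/C$ about $0$. Separation gives $f \in X'$ of norm $1$ with $\langle f, x+z\rangle \ge \norm{x}/C$ for all $z \in X^+$. Being bounded below on the cone $X^+$, the functional $f$ is positive. The choice $z = 0$ shows that $x' := f/\langle f,x\rangle$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We follow the cycle
	\begin{center}
		\eqref{it:stable} $\Rightarrow$ \eqref{it:resolvent} $\Rightarrow$ \eqref{it:uniform} $\Rightarrow$ \eqref{it:mbi} $\Rightarrow$ \eqref{it:robust} $\Rightarrow$ \eqref{it:rank-one} $\Rightarrow$ \eqref{it:stable}.
	\end{center}

	\Implies{it:stable}{it:resolvent}
	The series $\sum_{k \ge 0} T^k$ converges in operator norm and inverts $\id - T$. Its sum is positive because $X^+$ is closed.

	\smallskip
	\Implies{it:resolvent}{it:uniform}
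	The operator $R := (\id - T)^{-1}$ is bounded and positive. For $x,z \in X^+$ we have
	\begin{align*}
		0 \le x \le x + Rz = R\big(z - (T-\id)x\big),
	\end{align*}
	so $\norm{x} \le C\norm{R}\norm{z - (T-\id)x}$. Taking the infimum over $z$ gives~\eqref{it:uniform} with $\eta = 1/(C\norm{R})$.

	\smallskip
	\Implies{it:uniform}{it:mbi}
	Let $x,y \in X^+$ and $(\id - T)x \le y$. Then $(T-\id)x + y \in X^+$, so $\eta\norm{x} \le \dist\big((T-\id)x,X^+\big) \le \norm{y}$.

	\smallskip
	\Implies{it:mbi}{it:robust}
	Take $\varepsilon > 0$ with $c\varepsilon < 1$, and let $P$ be positive with $\norm{P} \le \varepsilon$. If $x \in X^+$ and $(T+P)x \ge x$, then $(\id - T)x \le Px$. Thus $\norm{x} \le c\varepsilon\norm{x}$, which forces $x = 0$.

	\smallskip
	\Implies{it:robust}{it:rank-one}
	The second condition is a special case of the first.

	\smallskip
	\Implies{it:rank-one}{it:stable}
	Fix $a \in (0,1)$ so close to $1$ that $\delta := \varepsilon/C - (1-a) > 0$. Given $0 \ne y \in X^+$ and $n \in \Z_+$, put
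	\begin{align*}
		x := \sum_{k=0}^n a^{-k}T^k y \qquad \text{and} \qquad w := (1-a)x + ay.
	\end{align*}
	Both vectors dominate $y$, so they are positive and non-zero. Moreover,
	\begin{align*}
		Tx = a\sum_{k=1}^{n+1} a^{-k}T^k y \ge a(x-y) = x - w.
	\end{align*}
	With $x'$ from Lemma~\ref{lem:functional}, let $Pv := \langle x',v\rangle w$ for $v \in X$. This is a positive operator of rank $1$, and $(T+P)x = Tx + w \ge x$. Condition~\eqref{it:rank-one} therefore gives $\varepsilon < \norm{P} \le C\norm{w}/\norm{x}$. Hence
	\begin{align*}
		\frac{\varepsilon}{C}\norm{x} \le \norm{w} \le (1-a)\norm{x} + \norm{y},
	\end{align*}
	so $\delta\norm{x} \le \norm{y}$. Since $0 \le a^{-n}T^n y \le x$, normality yields
	\begin{align}
		\label{eq:decay}
		\norm{a^{-n}T^n y} \le \frac{C}{\delta}\norm{y} \qquad \text{for all } y \in X^+,\ n \in \Z_+.
	\end{align}
	As $X = X^+ - X^+$, the operators $a^{-n}T^n$ are pointwise bounded on $X$. By uniform boundedness they are bounded in norm, which is~\eqref{it:stable}.
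\end{proof}

\begin{remark}[An explicit rate]
	The assumption that the cone is generating enters only after~\eqref{eq:decay}. That estimate thus follows from~\eqref{it:rank-one} for every normal cone.

	Any $\varepsilon$ as in~\eqref{it:rank-one} is smaller than $C$, because $Pv := \langle x',v\rangle x$ has norm at most $C$ and satisfies $(T+P)x \ge x$. Every $a \in (1-\varepsilon/C,\,1)$ is admissible in the proof, so in the setting of the theorem
	\begin{align*}
		r(T) \le 1 - \frac{\varepsilon}{C}.
	\end{align*}
	This is sharp for $X = \R$, $C = 1$ and $T = t \in [0,1)$, where~\eqref{it:rank-one} holds for all $\varepsilon \in (0,1-t)$.
\end{remark}

\begin{remark}[The spectral radius as a spectral value]
	The classical result from which the proof in \cite{GM21} starts is now a consequence. Let $T$ be as in Theorem~\ref{thm:main}, and suppose that $r := r(T)$ lies outside the spectrum. Then $r > 0$, since the spectrum is non-empty. For $s > r$ the operator $(s\id - T)^{-1} = \sum_{k \ge 0} s^{-k-1}T^k$ is positive, and so is its limit $(r\id - T)^{-1}$ as $s \downarrow r$. Thus $T/r$ satisfies~\eqref{it:resolvent}, and the theorem gives the contradiction $r(T/r) < 1$.
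\end{remark}

\end{document}
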